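\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Which subgroups of Thompson group $F$ are generated at random?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in both probabilistic models of Cleary, Elder, Rechnitzer and Taback, $k$ random elements of Thompson group $F$ generate a given subgroup $H$ with positive probability if and only if $H$ is $k$-generated and contains a natural copy of $F$. This confirms a conjecture of Golan Polak, with the optimal number of generators. In the max model, the probability that $k$ random elements fail to generate $F$ is asymptotic to $2(41/81)^k$. We also prove that with positive probability two independent random walks generate a finite index subgroup of $F$ and, barring a parity obstruction, three generate $F$.
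\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dixon \cite{D}, two random elements of $\mathrm{Alt}(n)$ generate it with probability tending to $1$. Babai \cite{Ba} showed that the probability of failure is asymptotic to $1/n$, which is the contribution of the point stabilizers. Many infinite groups behave very differently: in free groups \cite{J} and in acylindrically hyperbolic groups \cite{MS}, random elements form a basis of a free subgroup. Thompson group $F$ has no non-abelian free subgroups, and its random subgroups are of interest for that reason.

Cleary, Elder, Rechnitzer and Taback \cite{CERT} introduced two models for random subgroups of $F$. The \emph{size} $|g|$ of $g\in F$ is the number of carets in either tree of its reduced tree-diagram. Let $\Sph_k(n)$ be the set of unordered $k$-tuples (multisets) of elements of $F$ whose sizes have sum $n$ (the \emph{sum model}) or maximum $n$ (the \emph{max model}). For $H\le F$, let $p_k(H;n)$ be the proportion of tuples in $\Sph_k(n)$ which generate $H$. We say that $k$ random elements generate $H$ \emph{with positive probability} if $\liminf_n p_k(H;n)>0$.

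The paper \cite{CERT} deals with isomorphism types of random subgroups. Golan Polak \cite[Theorem 1]{G22} proved that in both models, $k$ random elements generate $F$ itself with positive probability for every $k\ge2$. She called a finitely generated subgroup \emph{perpetual} if it is generated with positive probability for all large $k$. A \emph{natural copy} of $F$ is the group of all elements supported in a given dyadic interval. It is shown in \cite[Section 4]{G22} that an $m$-generated subgroup containing a natural copy of $F$ is generated with positive probability for $k\ge m+2$, and that abelian subgroups are not perpetual. That paper asks which subgroups are perpetual, and conjectures that those perpetual in both models are precisely the ones containing a natural copy of $F$. Our main result answers the question for every subgroup and every $k$.

\begin{theorem}\label{T1}
Let $H\le F$ and $k\ge1$. The following hold in both models.
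\begin{enumerate}
\item[(1)] If $H$ can be generated by $k$ elements and contains a natural copy of $F$, then $\liminf_n p_k(H;n)>0$.
\item[(2)] Otherwise, $p_k(H;n)$ tends to $0$ exponentially fast.
\end{enumerate}
\end{theorem}

The main theorem of \cite{G22} is the case $H=F$. Theorem \ref{T1} proves the conjecture, shows that the two models have the same perpetual subgroups, and replaces $m+2$ by the optimal value $m$. Since $F$ is not elementary amenable \cite{CFP}, no elementary amenable subgroup is perpetual. This includes the possible counterexample suggested in \cite{G22}.

For $H=F$ in the max model, the lower bound given in \cite{G22} is $(8+4\sqrt3)^{-6k}/(k\cdot k!)$. By splitting a tuple into pairs, one can deduce from that paper that the probability in fact tends to $1$ with $k$. We find the exact rate, in the spirit of Babai's theorem.

\begin{theorem}\label{T2}
For every $\theta>\frac12$ there is a constant $C$ such that, in the max model, for all $k$,
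\[
\limsup_{n\to\infty}\left|\,p_k(F;n)-1+2\Big(\frac{41}{81}\Big)^k+\Big(\frac{365}{729}\Big)^k\right|\le C\theta^k .
\]
\end{theorem}

Note that $\frac{41}{81}>\frac{365}{729}>\frac12$. The exponential terms come from the three subgroups of index $2$. In the sum model the probability stays bounded away from $1$ (Remark \ref{sum}). We do not prove that $p_k(F;n)$ converges for fixed $k$; Theorem \ref{T2} describes both its lower and its upper limit.

Random elements can also be produced by random walks. Problem 2 of \cite{G22} asks whether two independent simple random walks generate a finite index subgroup of $F$ with positive probability, and whether some number of walks generate $F$ with positive probability. We answer both questions. Call a probability measure on $F$ \emph{periodic} if some homomorphism $F\to\Z/2\Z$ maps its whole support to $1$.

\begin{theorem}\label{T3}
Let $\nu$ be a symmetric probability measure whose support is a finite generating set of $F$. Let $g_1,g_2,\dots$ be the positions at time $n$ of independent $\nu$-random walks.
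\begin{enumerate}
\item[(1)] The probability that $\la g_1,g_2\ra$ has finite index in $F$ is bounded away from $0$ as $n\to\infty$.
\item[(2)] For every $k\ge3$, the probability that $\la g_1,\dots,g_k\ra=F$ is bounded away from $0$ as $n\to\infty$ (through odd integers, if $\nu$ is periodic).
\end{enumerate}
\end{theorem}

Both restrictions in (2) are necessary. Two walks fail to generate even the abelianization of $F$ with probability tending to $1$, as observed in \cite{G22} for simple random walks. Periodic walks lie in a subgroup of index $2$ at even times.

Sections \ref{S3}, \ref{S4} and \ref{S5} contain the proofs of the three theorems. The idea of obtaining positive density by altering fixed generators on small dyadic intervals is taken from \cite{CERT,G22}. The proofs of Theorems \ref{T2} and \ref{T3} rely on the generation criteria of \cite{G16,G20}, which are not needed for Theorem \ref{T1}.

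\section{Preliminaries on Thompson group $F$}

\subsection{Homeomorphisms and tree-diagrams}
We refer to \cite{CFP} for the standard facts. The group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes powers of $2$. It acts on the right, and $a^b=b^{-1}ab$.

For a finite binary word $u$, the \emph{dyadic interval} $[u]$ is the set of numbers having a binary expansion which begins with $u$. An element \emph{has the pair of branches} $u\to v$ if it maps $[u]$ linearly onto $[v]$. A \emph{tree-diagram} $(T_+,T_-)$ is a pair of finite binary trees with equally many leaves, which we identify with their addresses. It represents the element taking the $i$-th branch of $T_+$ to the $i$-th branch of $T_-$ for each $i$. A \emph{common caret} is a pair of consecutive leaves which are siblings in both trees. Each element has a unique \emph{reduced} diagram, that is, one without common carets. The group $F$ is generated by
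\[
x_0\colon\ 00\to0,\ 01\to10,\ 1\to11;\qquad
x_1\colon\ 0\to0,\ 100\to10,\ 101\to110,\ 11\to111 .
\]

For a dyadic interval $J$, the natural copy $F_J$ is the group of elements supported in $J$. We write $g\mapsto g_{[u]}$ for the isomorphism $F\to F_{[u]}$ given by rescaling. We use three standard facts.
\begin{enumerate}
\item[(F1)] The map $\chi=(\chi_0,\chi_1)\colon F\to\Z^2$, $\chi(g)=(\log_2g'(0^+),\log_2g'(1^-))$, is a surjective homomorphism with kernel $[F,F]$.
\item[(F2)] An element which fixes an irrational point is the identity near that point.
\item[(F3)] If $y$ is irrational, then $F_J$ acts transitively on the increasing pairs of points of $yF\cap J$.
\end{enumerate}

\subsection{The max and sum stratifications}
Let $r_n$ be the number of elements of size $n$. Put $\mu=8+4\sqrt3$ and $\rho=1/\mu$, so that $\rho$ is the smaller root of $z-z^2=\frac1{16}$. By \cite{CERT}, $r_n$ is asymptotic to a positive multiple of $\mu^nn^{-3}$. It follows that for fixed $k$, up to positive constant factors,
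\begin{equation}\label{spheres}
|\Sph_k^{max}(n)|\asymp r_n^k,\qquad |\Sph_k^{sum}(n)|\asymp r_n .
\end{equation}

The generating function of binary trees by number of leaves is $B(x)=\frac12(1-\sqrt{1-4x})$. Thus $B(z-z^2)=z$ near $0$, and $B(\frac1{16})=\rho$. Let $P_{a,b}(x)$ be the generating function, by number of leaves, of pairs of forests with $a$ and $b$ trees respectively and equally many leaves. Let $R_{a,b}(N)$ be the number of reduced such pairs with $N$ leaves, so that $r_n=R_{1,1}(n+1)$.

\begin{lemma}\label{forests}
For all $a,b\ge1$ we have $R_{a,b}(N)/R_{1,1}(N)\to ab\,2^{2-a-b}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Every pair of forests arises uniquely from a reduced pair by attaching equal trees at corresponding leaves. Hence, as in \cite{CERT}, $\sum_NR_{a,b}(N)z^N=P_{a,b}(z-z^2)$.

The function $P_{a,b}$ is the Hadamard product of $B^a$ and $B^b$. By Hadamard's multiplication theorem it is analytic in $\mathbb C\setminus[\frac1{16},\infty)$. We have $B^a=2^{-a}(1-a\sqrt{1-4x}+\cdots)$, and singular expansions of Hadamard products may be computed term by term \cite{FFK}, \cite[Section VI.10]{FS}. So in a slit neighborhood of $\frac1{16}$, with a small sector removed,
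\[
P_{a,b}(x)=\text{(polynomial)}+\kappa\,ab\,2^{-a-b}(1-16x)^2\log(1-16x)+O(|1-16x|^{5/2}),
\]
where $\kappa\ne0$ does not depend on $a,b$. The map $z\mapsto z-z^2$ sends $\{|z|<\frac12\}\setminus[\rho,\frac12)$ into $\mathbb C\setminus[\frac1{16},\infty)$ and has positive derivative at $\rho$. The transfer theorem \cite[Section VI.3]{FS} now shows that $R_{a,b}(N)\sim\kappa'ab\,2^{-a-b}\mu^NN^{-3}$, with $\kappa'>0$ independent of $a,b$.
\end{proof}

\subsection{Generating sets of $F$}
The \emph{closure} $\Cl(H)$ of $H\le F$ is the group of those elements of $F$ which agree with an element of $H$ on each piece of some finite dyadic subdivision.

\begin{theorem}[Golan Polak]\label{criteria}
Let $H\le F$ and assume that $[F,F]\le\Cl(H)$.
\begin{enumerate}
\item[(1)] \cite[Theorem 1.3]{G20} If $\chi(H)=\Z^2$, then $H=F$.
\item[(2)] \cite[Theorem 1.3]{G16} If some element of $H$ fixes a dyadic point of $(0,1)$ and has slope $1$ on its left and slope $2$ on its right, then $[F,F]\le H$.
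\end{enumerate}
\end{theorem}

A \emph{congruence} is an equivalence relation on finite binary words such that $u\sim v$ implies $u0\sim v0$ and $u1\sim v1$. A class $M$ is \emph{absorbing} if it contains $w,w0,w1$ for some word $w$. In that case every extension of a word of $M$ lies in $M$. Each subgroup $H$ defines a congruence: $u\sim_Hv$ if some element of $H$ has the pair of branches $u\to v$. A word is \emph{inner} if it contains both letters.

\begin{lemma}\label{closure}
If one class of $\sim_H$ contains all sufficiently long extensions of every inner word, then $[F,F]\le\Cl(H)$.
\end{lemma}

\begin{proof}
An element of $[F,F]$ has a diagram whose first and last pairs of branches have the form $u\to u$. All the other branches are inner. After enough common carets are attached, every pair of branches is a pair of branches of an element of $H$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

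\subsection{Subgroups containing no natural copy of $F$}
We prove a gap in the possible growth rates of subgroups.

\begin{proposition}\label{gap}
There are constants $C$ and $1<\lambda<\mu$ such that every subgroup $H\le F$ which contains no natural copy of $F$ has at most $C\lambda^n$ elements of size $n$.
\end{proposition}

\begin{proof}
Let $s_1,s_2,s_3$ be the diagrams with first tree $\{000,001,01,1\}$ and second trees
\[
\{00,010,011,1\},\qquad\{0,100,101,11\},\qquad\{0,10,110,111\}.
\]
They are reduced, and $s_1^{-1}s_2=x_0$, $s_2^{-1}s_3=x_1$. A \emph{slot} of a diagram $(T_+,T_-)$ is a pair of vertices, one in each tree, such that the subtrees below them carry the same four leaf numbers and form one of $s_1,s_2,s_3$. We call this $s_i$ the \emph{filling} of the slot. Distinct slots and common carets have disjoint sets of leaves. Hence changing the fillings of a reduced diagram yields a reduced diagram of the same size with the same slots. Let $N(g)$ be the number of slots in the reduced diagram of $g$.

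The elements of size $n$ are thus partitioned into sets of the form
\[
\{f\,(a_1)_{[v_1]}\cdots(a_N)_{[v_N]}:\ a_j\in\{s_1,s_2,s_3\}\},
\]
where $[v_1],\dots,[v_N]$ have disjoint interiors. We claim that $H$ contains at most a proportion $t^N$ of such a set, where $t=\sqrt{2/3}$.

Let $K$ be the group of all $(a_1,\dots,a_N)\in F^N$ with $\prod_j(a_j)_{[v_j]}\in H$. Let $K_j^+$ (resp.\ $K_j^-$) be the group of $j$-th coordinates of those elements of $K$ which are trivial in all coordinates before (resp.\ after) $j$. Suppose that $K_j^+=K_j^-=F$. Taking commutators of an element of each kind, we see that $H$ contains $[F_{[v_j]},F_{[v_j]}]\ge F_{[v_j01]}$, a contradiction. So, reversing the order of the coordinates if necessary, we may assume that $K_j^+\ne F$ for at least $N/2$ indices $j$.

The sequences of fillings which give elements of $H$ lie in a single left coset of $K$. Once $a_1,\dots,a_{j-1}$ are given, $a_j$ therefore lies in a single left coset of $K_j^+$. If $K_j^+\ne F$, this coset contains at most two of $s_1,s_2,s_3$. The claim follows.

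Consequently the number of elements of size $n$ in $H$ is at most the coefficient of $z^{n+1}$ in $Q(z)=\sum_{g\in F}t^{N(g)}z^{|g|+1}$. We compute $Q$ by inclusion-exclusion. Sum over all diagrams, giving each common caret the weight $0=1+(-1)$ and each slot the weight $t=1+(t-1)$. Expand the product of the weights, and contract to a single leaf each common caret or slot for which the second summand was chosen. This gives
\[
Q(z)=P_{1,1}\big(z-z^2-3(1-t)z^4\big).
\]
The polynomial in parentheses takes values in $[0,\frac1{16})$ on $[0,\rho]$, and hence on $[0,\rho']$ for some $\rho'\in(\rho,1)$. So $Q$ continues analytically along $[0,\rho']$. Its coefficients are non-negative, so by Pringsheim's theorem it converges at $\rho'$. Take $\lambda=1/\rho'$.
\end{proof}

If $H$ contains no natural copy of $F$, then $O(\lambda^{kn})$ tuples of $\Sph^{max}_k(n)$ and $O(n^k\lambda^n)$ tuples of $\Sph_k^{sum}(n)$ lie in $H$. If $H$ is not $k$-generated, then $p_k(H;n)=0$. In view of \eqref{spheres}, this proves Theorem \ref{T1}(2).

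\subsection{Subgroups containing a natural copy of $F$}
For the rest of this section, $H$ is a $k$-generated subgroup containing a natural copy of $F$. We look for a generating $k$-tuple all of whose entries can be perturbed without changing the subgroup generated.

The \emph{Schreier graph} of a tuple $(f_1,\dots,f_k)$ has vertex set $(0,1)$ and an edge $(y,i)$, labeled $i$, from $y$ to $yf_i$ for all $y$ and $i$. Paths may cross edges in either direction.

\begin{lemma}\label{loops}
There are generators $f_1,\dots,f_k$ of $H$ and irrational points $\beta_1,\dots,\beta_k$ in distinct $H$-orbits such that for every $i$:
\begin{enumerate}
\item[(1)] $\beta_i$ lies in a dyadic interval $J_i$ with $F_{J_i}\le H$;
\item[(2)] some closed path based at $\beta_i$ crosses the edge $(\beta_i,i)$ exactly once.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any generating $k$-tuple. Let $F_J\le H$ and let $x\in J$ be irrational. Some non-trivial element of $F_J$ fixes $x$, so the component of $x$ in the Schreier graph is not a tree. Hence it contains a non-empty closed path with no repeated edge. Let $\Lambda$ be the set of labels on this path, let $i\in\Lambda$, and let $c$ be the product, in some order, of the $f_j$ with $j\notin\Lambda$.

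Replace the generator $f_i$ by $f_i'=f_ic^{-1}$, and replace each edge $(y,i)$ of the path by the path spelling $f_i'c$ from $y$. Each of the new edges determines $y$. We obtain a closed path with no repeated edge on which all $k$ labels occur. It is based at a point $x'\in xH$.

By (F2) and continuity, the same word spells a closed path with no repeated edge from every irrational point close to $x'$. Orbits are countable, so we can choose $k$ such points in distinct orbits, all in the same $H$-translate of $J$ as $x'$. Let $\beta_i$ be the origin of an edge labeled $i$ on the $i$-th of these paths. Then (2) holds. Also $\beta_i\in Jh$ for some $h\in H$, and $(F_J)^h\le H$, which gives (1).
\end{proof}

Fix such $f_i$ and $\beta_i$. We record the effect of a perturbation in a wreath product, as in the Magnus embedding. Let $Y=\bigcup_i\beta_iH$, and let $A$ be the free abelian group with basis $\{e_y:y\in Y\}$, viewed as the group of finitely supported functions $Y\to\Z$. Form $A\rtimes H$ with $e_y^h=e_{yh}$, and let $\widehat H$ be its subgroup generated by the elements $\hat f_i=e_{\beta_i}f_i$. If a word $w$ takes the value $ah$ on $(\hat f_1,\dots,\hat f_k)$, then $h=w(f_1,\dots,f_k)$. For $y\in\beta_iH$, the integer $a(y)$ is the signed number of crossings of $(\beta_i,i)$ by the path spelling $w$ from $y$.

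\begin{lemma}\label{wreath}
If $J$ is a dyadic interval with $F_J\le H$, then $\widehat H$ contains the subgroup $[F_J,F_J]$ of $H\le A\rtimes H$.
\end{lemma}

\begin{proof}
Since $\widehat H$ maps onto $H$, the group $A_0=\widehat H\cap A$ is $H$-invariant. Write $y\approx y'$ if $e_y-e_{y'}\in A_0$. This is an $H$-invariant equivalence relation on $Y$.

Let $\beta=\beta_i$. Lemma \ref{loops}(2) gives an element $ah\in\widehat H$ with $\beta h=\beta$ and $a(\beta)=\pm1$. By (F2) there is a dyadic interval $I$, with $\beta\in I\subseteq J_i$, on which $h$ is the identity and which contains no other point of the support of $a$. Choose $f\in F_I$ moving $\beta$, and a lift $a'f\in\widehat H$. Since $h$ and $f$ commute, $A_0$ contains
\[
m=(ah)(a'f)\big((a'f)(ah)\big)^{-1}=a-a^{f^{-1}}+(a')^{h^{-1}}-a' .
\]
We have $m(\beta)=a(\beta)-a(\beta f)+a'(\beta h)-a'(\beta)=\pm1$. If $f'\in F$ has support in a small enough neighborhood of $\beta$, then $f'\in H$ and $m-m^{f'}=\pm(e_\beta-e_{\beta f'})$. So there are points of $\beta H\setminus\{\beta\}$ equivalent to $\beta$ and arbitrarily close to it. By invariance, the same is true at every point of $Y$.

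In particular, each $y\in Y\cap J$ is equivalent to some other point of $yH\cap J$. By (F3), it is then equivalent to all points of $yF_J$. Hence $F_J$ acts trivially on $A/A_0$. So for $p,p'\in F_J$, the commutator of lifts of $p$ and $p'$ to $\widehat H$ lies in $A_0[p,p']$. Since $A_0\le\widehat H$, we get $[p,p']\in\widehat H$.
\end{proof}

\begin{proposition}\label{robust}
If $[v_i]$ is a sufficiently small dyadic interval containing $\beta_i$ for each $i$, then $\la b_1f_1,\dots,b_kf_k\ra=H$ for all $b_i\in F_{[v_i]}$.
\end{proposition}

\begin{proof}
Choose dyadic intervals $I_i$ containing $\beta_i$ and lying in the interior of $J_i$. By (F1) and Lemma \ref{wreath}, $F_{I_i}\le[F_{J_i},F_{J_i}]\le\widehat H$. Fix a finite set $W$ of words whose values on $(\hat f_1,\dots,\hat f_k)$ have trivial $A$-component and generate $\la F_{I_1},\dots,F_{I_k}\ra$.

For $w\in W$, moving the letters $f_i$ to the right gives
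\[
w(b_1f_1,\dots,b_kf_k)=\prod_s\big(b_{i_s}^{\epsilon_s}\big)^{p_s}\cdot w(f_1,\dots,f_k),
\]
where $i_s$, $\epsilon_s=\pm1$ and $p_s\in H$ depend only on $w$. Put $y_s=\beta_{i_s}p_s$. The same computation in $A\rtimes H$ shows that $\sum_s\epsilon_se_{y_s}=0$.

Take $[v_i]\subseteq I_i$ so small that the following hold for all $w\in W$. If $y_s\ne y_r$, then $[v_{i_s}]p_s$ and $[v_{i_r}]p_r$ are disjoint. If $y_s=y_r$, then $p_s$ and $p_r$ agree on $[v_{i_s}]$. The latter is possible by (F2), since $y_s=y_r$ forces $i_s=i_r$. Then the conjugates $b_{i_s}^{p_s}$ commute with each other and depend only on $y_s$, so the product over $s$ is trivial.

Thus $K=\la b_1f_1,\dots,b_kf_k\ra$ contains every $F_{I_i}$. Hence it contains every $b_i$ and every $f_i$. As $b_i\in H$, we have $K=H$.
\end{proof}

We now prove Theorem \ref{T1}(1). Take the $v_i$ as in Proposition \ref{robust}, and long enough that $f_i$ has a pair of branches $v_i\to v_i'$. Let $c_i$ be the number of carets in each tree of the smallest diagram of $f_i$ with this pair. Any common caret of that diagram contains the leaf $v_i$. So attaching the reduced diagram of an element $a\ne1$ at this leaf gives the reduced diagram of $a_{[v_i]}f_i$, and $|a_{[v_i]}f_i|=|a|+c_i$.

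In the max model, choose $a_i$ of size $n-c_i$ for every $i$. This gives at least $\frac1{k!}\prod_ir_{n-c_i}$ tuples in $\Sph_k(n)$ which generate $H$. In the sum model, perturb only $f_1$. This gives at least $r_{n-c}$ such tuples for large $n$, where $c=c_1+|f_2|+\dots+|f_k|$. By \eqref{spheres}, both proportions are bounded away from $0$. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

\subsection{The limit of a random tree-diagram}
A \emph{critical tree} is a random finite binary tree in which each vertex, independently, is a leaf or has two children with probability $\frac12$ each. \emph{Kesten's tree} \cite{K} consists of a uniformly random infinite binary word $\alpha$, its \emph{spine}, together with independent critical trees attached at the siblings of the non-empty prefixes of $\alpha$. We may assume that $\alpha$ contains each letter infinitely often. The leaves to the left of the spine are numbered from the left end, and those to its right from the right end. A \emph{Kesten diagram} is a pair of independent Kesten trees, with leaves paired according to this numbering.

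Prescribe the first few and the last few branches of a tree, $\ell$ branches in all. The gap between them is a union of maximal dyadic intervals, say $a\ge1$ of them. The smallest tree with these branches has $\ell+a-1$ non-leaf vertices, and the spine must enter one of the $a$ intervals. So Kesten's tree has the prescribed branches with probability
\begin{equation}\label{kesten}
a\,2^{-(\ell+a-1)}2^{-\ell}=a\,2^{1-a}4^{-\ell}.
\end{equation}
In particular, its extreme branches are $0^c$ and $1^d$ with probability $(c+d-2)2^{-c-d-1}$ for $c,d\ge1$. The first branch is $0^c$ with probability $c\,2^{-c-1}\le\frac14$, and similarly for the last.

\begin{lemma}\label{sequence}
Fix a congruence and a sequence $q=(q_1,q_2,\dots)$ of its classes. Let $\pi$ be the probability that for all $i$, the $i$-th left leaf of Kesten's tree lies in $q_i$. If $\pi>0$, then $q$ is eventually equal to an absorbing class $M$. If $\pi>\frac12$, then $q_i=M$ for all $i\ge2$.
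\end{lemma}

\begin{proof}
Condition on a spine for which the conditional probability is at least $\pi$. Let $\tau_1,\tau_2,\dots$ be the critical trees on its left, attached at $y_1,y_2,\dots$. Let $E$ be the set of sequences $(\tau_j)$ which produce $q$.

Suppose that $\pi>0$. The set $E$ can be approximated in measure by sets depending on finitely many coordinates. So for every large $j$, it contains two sequences which differ only in that $\tau_j$ is a single leaf in one and a single caret in the other. Comparing them shows that $q$ is invariant under the shift from some point on, so it is eventually equal to a class $M$. For still larger $j$ we get $y_j,y_j0,y_j1\in M$.

Suppose that $\pi>\frac12$. The tree $\tau_1$ is a single leaf with probability exactly $\frac12$. By Fubini's theorem, $E$ contains two sequences which differ only in $\tau_1$, one with $\tau_1$ a single leaf. Hence $(q_i)_{i\ge2}$ is periodic. Being eventually constant, it is constant.
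\end{proof}

\begin{lemma}\label{local}
A uniformly random element of size $n$ can be represented by a random tree-diagram $\Delta_n$ such that, for every $m$, the first $m$ and last $m$ pairs of branches of $\Delta_n$ converge jointly in total variation to those of a Kesten diagram.
\end{lemma}

\begin{proof}
Take the reduced diagram. Independently for each pair of leaves, attach to both leaves the same random tree, where a tree with $\ell$ leaves is chosen with probability $16^{-\ell}/\rho$. Call the result $\Delta_n$. Every diagram with $\ell$ leaves which represents an element of size $n$ occurs with probability $16^{-\ell}/(r_n\rho^{n+1})$.

Call a pair of branches \emph{rigid} if its two words end in different letters. A Kesten diagram almost surely has infinitely many rigid pairs on each side. Otherwise, by independence, some sequence of last letters of the leaves on one side would have positive probability. By Lemma \ref{sequence}, applied to the congruence of having the same last letter, this is impossible, as that congruence has no absorbing class.

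Define the \emph{frame} of a diagram by reading pairs of branches from each end, and stopping at the first rigid pair in position at least $m$. Fix a possible frame of a Kesten diagram. Let it have $\ell$ pairs of branches, and let its gaps in the two trees consist of $a$ and $b$ maximal dyadic intervals. The finite diagrams with this frame correspond to arbitrary pairs of forests with $a$ and $b$ trees and equally many leaves. A rigid pair is never removed during reduction. So reduction takes place separately in the frame and in the pair of forests. If the frame reduces to $c$ pairs of branches, then $\Delta_n$ has this frame with probability
\[
\frac{16^{-\ell}R_{a,b}(n+1-c)\,\rho^{\,n+1-c}}{r_n\,\rho^{\,n+1}}\longrightarrow16^{-\ell}ab\,2^{2-a-b},
\]
by Lemma \ref{forests}. By \eqref{kesten}, the limit is the probability of the same frame in a Kesten diagram. These limits sum to $1$, and the lemma follows.
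\end{proof}

\subsection{Obstructions to generation}
Call a congruence \emph{full} if there are an absorbing class $M$ and integers $c>c'\ge1$, $d>d'\ge1$, $L\ge\max(c,d)$ with the following properties: $0^c\sim0^{c'}$, $1^d\sim1^{d'}$, and every word of length $L$ which begins with neither $0^c$ nor $1^d$ lies in $M$.

If $\sim_H$ is full, then every inner word is equivalent to an inner word beginning with neither $0^c$ nor $1^d$. So $[F,F]\le\Cl(H)$ by Lemma \ref{closure}. By Theorem \ref{criteria}(1), if $H\ne F$ then either $\sim_H$ is not full or $\chi(H)\ne\Z^2$.

\begin{lemma}\label{half}
If $\sim$ is not full, then the probability that all pairs of branches of a Kesten diagram are $\sim$-equivalent is at most $\frac12$.
\end{lemma}

\begin{proof}
Assign to a tree the sequences of classes of its left leaves and of its right leaves. Suppose that two independent trees have the same sequences with probability greater than $\frac12$. Then some pair of sequences is attained on a set $\mathcal C$ of trees of probability greater than $\frac12$. By Lemma \ref{sequence} and its mirror image, there are absorbing classes $M,M'$ such that, for trees in $\mathcal C$, all left leaves but the first lie in $M$ and all right leaves but the last lie in $M'$.

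Let $0^{c'}$ and $1^{d'}$ be the shortest first and last branches occurring in $\mathcal C$. Each occurs with probability at most $\frac14$. Hence there are $c>c'$ and $d>d'$ such that the trees of $\mathcal C$ with extreme branches $0^c,1^d$ have positive probability. We have $0^c\sim0^{c'}$ and $1^d\sim1^{d'}$. Among these trees choose $T,T'$ with spines $\alpha<\alpha'$.

The word $\alpha$ passes through a left leaf of $T'$ other than the first, so its long prefixes lie in $M$. These prefixes have extensions which are right leaves of $T$ lying in $M'$. So $M=M'$. Every infinite word beginning with neither $0^c$ nor $1^d$ passes through a non-extreme leaf of $T$ or of $T'$, and so has a prefix in $M$. By compactness the lengths of these prefixes are bounded. Hence $\sim$ is full.
\end{proof}

Let $\nu_n$ be the uniform measure on the elements of size $n$. Let $K_0,K_1,K_2$ be the subgroups of index $2$ on which $\chi_0$, $\chi_1$, $\chi_0+\chi_1$, respectively, are even.

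\begin{lemma}\label{cover}
As $n\to\infty$, the $\nu_n$-measures of $K_0$, $K_1$, $K_2$ and $K_0\cap K_1$ tend to $\frac{41}{81}$, $\frac{41}{81}$, $\frac{365}{729}$ and $\frac{187}{729}$. For every $\theta>\frac12$ there are finitely many sets $E_1,\dots,E_s\subseteq F$ with $\limsup_n\nu_n(E_j)\le\theta$, such that every proper subgroup of $F$ is contained in some $K_i$ or some $E_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, the law of $\chi$ under $\nu_n$ converges to that of $(c,d)-(c',d')$, where the two pairs are independent with law $(c+d-2)2^{-c-d-1}$. This law is the equal mixture of the laws of $(G_1+G_2,G_3)$ and $(G_1,G_2+G_3)$, where the $G_i$ are independent and $\PP(G_i=j)=2^{-j}$ for $j\ge1$. Since $\mathbb E(-1)^{G_i}=-\frac13$, we get
\[
\mathbb E(-1)^c=\mathbb E(-1)^d=-\tfrac19,\qquad\mathbb E(-1)^{c+d}=-\tfrac1{27}.
\]
So the four limits are $\frac12(1+\frac1{81})$, $\frac12(1+\frac1{81})$, $\frac12(1+\frac1{729})$ and $\frac14(1+\frac2{81}+\frac1{729})$, as claimed.

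Next let $\Lambda<\Z^2$ have odd prime index $p$. One of the two standard basis vectors generates $\Z^2/\Lambda$. In that coordinate, condition on everything except one geometric summand from each pair. By the Cauchy--Schwarz inequality,
\[
\PP\big((c,d)-(c',d')\in\Lambda\big)\le\sum_{r\bmod p}\PP(G_1\equiv r)^2=\frac{2^p+1}{3(2^p-1)}\le\frac37 .
\]
Choose a finite set $\Omega\subset\Z^2$ of limiting probability at least $\frac{13}{14}$. The sets $\chi^{-1}(\Lambda\cup(\Z^2\setminus\Omega))$ have limiting measure at most $\frac12$, and only finitely many of them are distinct. Every $H$ with $\chi(H)\ne\Z^2$ lies in one of these sets or in some $K_i$.

It remains to treat subgroups whose congruence is not full. Fullness is witnessed by finitely many equivalences. So the congruences which are not full form a compact set in the topology of pointwise convergence. Let $\sim$ be one of them. By Lemma \ref{half}, there are an integer $m$ and a finite set $Q$ of inequivalent pairs such that, with probability at most $\theta$, none of the first $m$ and last $m$ pairs of branches of a Kesten diagram belongs to $Q$. Let $E_Q$ be the set of elements of $F$ having no pair of branches in $Q$. By Lemma \ref{local}, $\limsup_n\nu_n(E_Q)\le\theta$.

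The congruences disjoint from $Q$ form an open neighborhood of $\sim$, and $H\subseteq E_Q$ whenever $\sim_H$ lies in this neighborhood. A finite subcover provides the remaining sets $E_j$.
\end{proof}

We now prove Theorem \ref{T2}. The proportion of tuples in $\Sph^{max}_k(n)$ with a repeated entry tends to $0$, so we may work with ordered tuples. Given their sizes, the entries are independent and uniform, and with probability tending to $1$ all sizes are at least $n/2$. Any two of the $K_i$ intersect in $K_0\cap K_1$. So the probability that the tuple lies in some $K_i$ tends to
\[
2\Big(\frac{41}{81}\Big)^k+\Big(\frac{365}{729}\Big)^k-2\Big(\frac{187}{729}\Big)^k .
\]
Every other non-generating tuple lies in some $E_j$, an event of probability at most $s\theta^k+o(1)$. The theorem follows with $C=s+2$. \qed

\begin{remark}\label{sum}
In the sum model, $\limsup_np_k(F;n)$ is bounded away from $1$ uniformly in $k$. Indeed, delete a largest entry from each tuple. That entry has size at least $n/k$, so dominated convergence gives
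\[
\limsup_n\frac{|\Sph^{sum}_k(n)|}{r_n}\le\prod_{g\ne1}(1-\rho^{|g|})^{-1}<\infty .
\]
On the other hand, $r_n$ of the tuples have only one non-trivial entry.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{S5}

Let $S$ be the support of $\nu$. We regard a walk as a random word in $S$, and use the same letter for a word and for the element it represents. Fix $\delta=2^{-L}$, with $L\ge2$, such that every $s\in S$ is linear on $[0,\delta]$ and on $[1-\delta,1]$. The \emph{height} $\hgt(w)\ge0$ of a word is the maximum of $\chi_0$ over its prefixes. All prefixes of $w$ are linear on $[0^{L+\hgt(w)}]$. The image of the walk under $\chi$ is a centered random walk on $\Z^2$ with bounded steps and non-degenerate covariance.

\subsection{Forcing the derived subgroup}
Let $D\ge1$. A pair of words $(g,h)$ is \emph{$D$-good} if $g$ and $h$ have no common fixed point in $(0,1)$, and $|\chi_0(g)|$ and $|\chi_0(h)|$ are at least $D+2$ and have greatest common divisor at most $D$.

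\begin{lemma}\label{insert}
For every $D$ there are an even integer $m$ and a constant $c>0$ with the following property. For every $n$ there is a map $(g,h)\mapsto(g',h')$, from $D$-good pairs of words of length $n$ to pairs of words of length $n+m$, such that:
\begin{enumerate}
\item[(1)] the map is at most $8$-to-$1$, and the probability of $(g',h')$ is at least $c$ times that of $(g,h)$;
\item[(2)] $\la g',h'\ra=\la g,h\ra[F,F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w_j=0^j1$, and let $\psi\in F$ have the pairs of branches
\begin{gather*}
0^{D+2}\to0^{D+2},\qquad w_{D+1}0\to w_{D+1},\qquad w_{D+1}1\to w_D,\\
w_j\to w_{j-1}\ \ (D\ge j\ge2),\qquad w_1\to w_00,\qquad w_0\to w_01 .
\end{gather*}
By (F1), $\psi_{[0^L]}\in[F,F]$, so it is represented by a word $W$ of even length $m$. Since $W$ is not linear on $[0^L]$, we have $\hgt(W)>0$.

First invert $g$ and $h$ where necessary, so that $a=-\chi_0(g)$ and $b=-\chi_0(h)$ are positive. Then interchange them if necessary, so that $\hgt(g)\ge\hgt(h)$. This step is at most $8$-to-$1$ and preserves probabilities. Let $p$ be the shortest prefix of $g$ with $\chi_0(p)=\hgt(g)$. Obtain $g'$ by inserting $W$ after $p$, and $h'$ by appending to $h$ a fixed word of length $m$ representing $1$. The height of $g'$ is first attained at a fixed position inside the inserted copy of $W$. So $g$ can be recovered from $g'$, and (1) follows.

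Put $N=L+\hgt(g)$ and $Z=[0^N]$. The prefix $p$ maps $Z$ linearly onto $[0^L]$, so $g'=\psi_{[0^N]}g$ in $F$. Let $H=\la g',h\ra$. It suffices to prove that $[F,F]\le H$.

On $Z$, the elements $g$ and $h$ are multiplication by $2^{-a}$ and $2^{-b}$. Moreover, $h$ maps $Z$ into $[0^{N+D+2}]$, where $\psi_{[0^N]}$ is the identity. Hence $g'h(hg')^{-1}$ agrees with $\psi_{[0^N]}$ on $Z$. In particular it fixes the point $2^{-N-D-2}$, with slope $1$ on the left and slope $2$ on the right.

Let $u_j=0^Nw_j$. The element $h$ gives $u_j\sim_Hu_{j+b}$ for all $j\ge0$, and $g'$ gives $u_j\sim_Hu_{j+a}$ for all large $j$. So $u_j\sim_Hu_{j+d}$ for all $j\ge0$, where $d=\gcd(a,b)\le D$. The pairs of branches of $\psi$ give $u_1\sim_H\dots\sim_Hu_D$. Therefore all the $u_j$ lie in one class $M$. The second and third pairs of $\psi$ show that $M$ is absorbing. So $M$ contains every word $v$ with $[v]\subseteq Z\setminus\{0\}$.

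Outside $Z$ we have $g'=g$, and $h$ fixes no point of $Z\setminus\{0\}$. So $H$ fixes no point of $(0,1)$, and every $H$-orbit in $(0,1)$ has infimum $0$. Thus for each inner word $u$, some element of $H$ maps $[u]$ into $Z\setminus\{0\}$. It follows that all sufficiently long extensions of $u$ lie in $M$. By Lemma \ref{closure} and Theorem \ref{criteria}(2), $[F,F]\le H$.
\end{proof}

\subsection{Avoiding common fixed points}
We use a symmetry argument which also appears in \cite{DKNP}. If $w$ is a random word of any fixed length and $z\in(0,1)$, then $zw\ge z$ if and only if $zw^{-1}\le z$. As $w$ and $w^{-1}$ have the same law,
\begin{equation}\label{sym}
\PP(zw\ge z)=\PP(zw\le z)\ge\tfrac12 .
\end{equation}

\begin{lemma}\label{fixed}
There is $c_0>0$ such that the following holds for every $\ell\ge0$ and all $n$ large enough in terms of $\ell$. For independent random words $g,h$ of length $n$, there is an event $\mathcal E$ of probability at least $c_0$, depending only on their first $n-\ell$ letters, on which $g$ and $h$ have no common fixed point in $(0,1)$ unless $\chi_0(g)\chi_1(g)=0$.
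\end{lemma}

\begin{proof}
Let $x=\delta2^{-3\sqrt n}$ and $y=\delta2^{-2\sqrt n}$, and let $\bar g,\bar h$ be the prefixes of length $n-\ell$. Let $\mathcal E$ be the event that $|\chi_0|,|\chi_1|\le\sqrt n$ on all prefixes of $\bar g$, and that $x\bar h>1-x$.

Suppose that $\mathcal E$ holds and $n$ is large. Then $g$ is linear on $[0,y]$ and on $[1-y,1]$. If $\chi_0(g)\chi_1(g)\ne0$, its fixed points in $(0,1)$ therefore lie in $[y,1-y]$. The last $\ell$ letters of $h$ change distances to $1$ by a bounded factor, so $yh>xh>1-y$. Hence $h$ has no fixed point in $[y,1-y]$.

The condition on $\bar g$ has probability bounded below, by Donsker's theorem. For the condition on $\bar h$, fix a word $e$ with $\delta e>1-\delta$. Write $\bar h=h_1h_2h_3$, where $h_2$ has the length of $e$ and $h_1,h_3$ have lengths at least $n/3$. With probability bounded below, $\hgt(h_1)\ge3\sqrt n$. In that case some prefix of $h_1$ carries $x$ into $[\delta,1)$. Apply the Markov property and \eqref{sym} at the first such prefix. We find that $\PP(xh_1\ge\delta)$ is bounded below. In the same way, so is $\PP((1-x)h_3^{-1}\le1-\delta)$.

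These two events and the event $h_2=e$ are independent. When all three occur,
\[
x\bar h\ge\delta eh_3>(1-\delta)h_3\ge1-x .
\]
None of the lower bounds depends on $\ell$.
\end{proof}

\subsection{The abelianization}
Let $g_1,g_2,g_3$ be independent random words of length $n$, and let $V$ be the $2\times3$ matrix with columns $\chi(g_i)$. The family $V/\sqrt n$ is tight. By the local limit theorem, each value of $V$ has probability $O(n^{-3})$. Hence a set of integer matrices of small upper density, measured in large cubes centered at $0$, has small probability for all large $n$.

We apply this to three sets. The matrices with a zero minor of order two, or with an entry of absolute value less than $D+2$, have density zero. The matrices whose first two entries in the first row have greatest common divisor larger than $D$ have upper density at most $\sum_{d>D}d^{-2}$. Finally, Ekedahl's sieve (see \cite[Lemma 21]{PS}) states that for two relatively prime integer polynomials, the upper density of the integer points at which their values share a prime factor larger than $P$ tends to $0$ as $P\to\infty$. We use it for two of the minors of order two.

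Thus there are $D$ and $P\ge2$ such that for all large $n$, outside an event $\mathcal B$ of probability at most $c_0/4$:
\begin{enumerate}
\item[(a)] $\chi(g_1)$ and $\chi(g_2)$ are linearly independent, and all entries of $V$ have absolute value at least $D+2$;
\item[(b)] $\gcd(\chi_0(g_1),\chi_0(g_2))\le D$;
\item[(c)] $V$ has rank $2$ modulo every prime $p>P$.
\end{enumerate}
Let $\mathcal E$ be the event of Lemma \ref{fixed} for $(g_1,g_2)$. On $\mathcal E\setminus\mathcal B$, the pair $(g_1,g_2)$ is $D$-good and $\la g_1,g_2\ra[F,F]$ has finite index in $F$. By Lemma \ref{insert}, two random words of length $n+m$ generate a subgroup of finite index with probability at least $3c\,c_0/32$. This proves Theorem \ref{T3}(1).

For part (2) it suffices to take $k=3$. Let $q$ be the product of the primes $p\le P$, and consider the walk induced on $(\Z/q\Z)^2$. It is symmetric and irreducible, and it has period $2$ exactly when $\nu$ is periodic. So for large $\ell$, given the first $n-\ell$ letters, the columns of $V$ modulo $q$ are independent and nearly uniform. They are nearly uniform on $(\Z/q\Z)^2$ if $\nu$ is not periodic, and on the complement of a subgroup of index $2$ if $\nu$ is periodic and $n$ is odd.

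Three uniform vectors span $(\Z/p\Z)^2$ with probability $(1-p^{-2})(1-p^{-3})$. In the periodic case the factor at $p=2$ is replaced by the larger number $\frac34$. Since
\[
\prod_p(1-p^{-2})(1-p^{-3})=\frac1{\zeta(2)\zeta(3)}>\frac12 ,
\]
we can fix $\ell$ so that, given the first $n-\ell$ letters, $V$ has rank $2$ modulo all $p\le P$ with probability at least $\frac12$.

Use Lemma \ref{fixed} with this $\ell$. With probability at least $c_0/2-c_0/4$, the pair $(g_1,g_2)$ is $D$-good and $V$ has rank $2$ modulo every prime. In that case $\la g_1,g_2,g_3\ra[F,F]=F$. Apply Lemma \ref{insert} to $(g_1,g_2)$, and append to $g_3$ a fixed word of length $m$ representing $1$. The resulting triples generate $F$, and their total probability is bounded below. Since $m$ is even, Theorem \ref{T3}(2) follows. \qed

\medskip
Theorem \ref{T1} decides when $p_k(H;n)$ stays away from $0$, but it leaves the following question open, even for $H=F$.

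\begin{problem}
Let $H$ be a $k$-generated subgroup of $F$ containing a natural copy of $F$. Does $p_k(H;n)$ converge as $n\to\infty$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ba} L. Babai, \emph{The probability of generating the symmetric group}, J. Combin. Theory Ser. A 52 (1989), 148--153.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{CERT} S. Cleary, M. Elder, A. Rechnitzer and J. Taback, \emph{Random subgroups of Thompson's group $F$}, Groups Geom. Dyn. 4 (2010), 91--126.

\bibitem{DKNP} B. Deroin, V. Kleptsyn, A. Navas and K. Parwani, \emph{Symmetric random walks on $\mathrm{Homeo}^+(\mathbb R)$}, Ann. Probab. 41 (2013), 2066--2089.

\bibitem{D} J. D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. 110 (1969), 199--205.

\bibitem{FFK} J. A. Fill, P. Flajolet and N. Kapur, \emph{Singularity analysis, Hadamard products, and tree recurrences}, J. Comput. Appl. Math. 174 (2005), 271--313.

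\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{G16} G. Golan Polak, \emph{The generation problem in Thompson group $F$}, Mem. Amer. Math. Soc. 292 (2023); arXiv:1608.02572.

\bibitem{G20} G. Golan Polak, \emph{On maximal subgroups of Thompson's group $F$}, arXiv:2209.03244.

\bibitem{G22} G. Golan Polak, \emph{Random generation of Thompson group $F$}, J. Algebra 593 (2022); arXiv:2011.11862.

\bibitem{J} T. Jitsukawa, \emph{Malnormal subgroups of free groups}, Contemp. Math. 298 (2002), 83--95.

\bibitem{K} H. Kesten, \emph{Subdiffusive behavior of random walk on a random cluster}, Ann. Inst. H. Poincar\'e Probab. Statist. 22 (1986), 425--487.

\bibitem{MS} J. Maher and A. Sisto, \emph{Random subgroups of acylindrically hyperbolic groups and random covering results}, Int. Math. Res. Not. (2019), 3941--3980.

\bibitem{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999), 1109--1149.

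\end{thebibliography}

\end{document}
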